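\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\T}{{\cal T}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\F}{{\cal F}}
\newcommand{\Hc}{{\cal H}}
\newcommand{\K}{{\cal K}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{Approximating Test Cover in\\ Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An instance of {\sc Test Cover} consists of $n$ items and $m$ sets of items, called tests. The task is to choose as few tests as possible so that every two items differ on some chosen test. Crowston, Gutin, Jones, Saurabh and Yeo proved that deciding whether $n-k$ tests suffice is fixed-parameter tractable, and raised the question of a runtime $c^k(n+m)^{O(1)}$. Published results give $k^{O(k)}(n+m)^{O(1)}$. We show that in single-exponential time the number of tests saved and the number of tests used behave very differently:

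(a) The saving has an approximation scheme. If $n-k$ tests suffice, then a solution with at most $n-(1-\varepsilon)k$ tests can be found in time $(1/\varepsilon)^{O(k)}(n+m)^{O(1)}$. If any $j$ tests divide the items into $O(j)$ classes, the problem can be solved exactly in time $2^{O(k)}(n+m)^{O(1)}$.

(b) The number of tests can be approximated within $\ln\ln n+O(1)$ in time $2^n(n+m)^{O(1)}$. Under the Parameterized Inapproximability Hypothesis, it cannot be approximated within any constant in time $2^{O(n)}m^{O(1)}$. Under this hypothesis, therefore, the loss $\varepsilon k$ in (a) cannot be removed.
\end{abstract}

\section{Introduction}\label{sec:i}

In {\sc Test Cover} we are given the {\em items} $[n]=\{1,\ldots,n\}$, $n\ge2$, and a collection $\T$ of $m$ subsets of $[n]$, the {\em tests}. A test {\em separates} two items if it contains exactly one of them. A collection of tests separates a set $W$ if every two items of $W$ are separated by one of its members, and it is a {\em test cover} if it separates $[n]$. We assume that $\T$ is a test cover and write $\opt$ for the least size of a test cover contained in $\T$. The items that a collection $\Sc$ fails to tell apart are grouped into the {\em classes} of $\Sc$, and $c(\Sc)$ denotes the number of classes.

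The problem models the choice of a few yes/no questions that identify an unknown object, as in fault detection and diagnosis \cite{MS85}. It is NP-hard \cite{GJ79}. Berman, DasGupta and Kao \cite{BDK05} gave a polynomial-time $(1+\ln n)$-approximation and showed that this ratio is asymptotically optimal under a standard assumption. By Bondy's theorem \cite{Bon72}, $\opt\le n-1$, so it is also natural to maximize the {\em saving} $n-\opt$. The problem of deciding whether the saving is at least $k$ is called $(n-k)$-{\sc Test Cover}.

Crowston, Gutin, Jones, Saurabh and Yeo \cite{CGJSY12} proved that $(n-k)$-{\sc Test Cover} is fixed-parameter tractable\footnote{The notions from parameterized complexity that we use are recalled at the end of this section.} and named $c^k(n+m)^{O(1)}$ as the runtime to aim for. The problem has no polynomial kernel unless NP $\subseteq$ coNP/poly \cite{GMY13}, although it has one when the tests have bounded size \cite{CGJMY16}. Basavaraju, Francis, Ramanujan and Saurabh \cite{BFRS16} reduced the number of items to $O(k^7)$. Chakraborty, Foucaud, Majumdar and Tale \cite{CFMT24} solved {\sc Test Cover} in time $2^{O(n\log n)}m^{O(1)}$ by dynamic programming over partitions. As a {\sc Yes}-instance is witnessed by $3k$ items, these two results together give the runtime $k^{O(k)}(n+m)^{O(1)}$. They leave open even the runtime $2^{O(n)}m^{O(1)}$, which is routine for {\sc Set Cover}.

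We ask what can be achieved in single-exponential time. Our main result concerns the following relaxation, where $0<\varepsilon\le 1/2$.

\begin{center}
\fbox{~\begin{minipage}{0.9\textwidth}
$\varepsilon$-{\sc Approximate} $(n-k)$-{\sc Test Cover}\\ \nopagebreak
\emph{Instance:} A test cover $\T$ of $[n]$ and a positive integer $k$.\\ \nopagebreak
\emph{Parameter:} $k$.\\ \nopagebreak
\emph{Task:} Find a test cover of size at most $n-(1-\varepsilon)k$ in $\T$, or correctly report that $\opt>n-k$.
\end{minipage}~}
\end{center}

We obtain four results. All algorithms and reductions are deterministic.

(i) In Section~\ref{sec:size} we approximate $\opt$ within $\ln\ln n+O(1)$ in time $2^n(n+m)^{O(1)}$. The algorithm is a simple combination of known ideas.

(ii) In the same section we prove that, under the Parameterized Inapproximability Hypothesis, no constant ratio is attainable in time $2^{O(n)}m^{O(1)}$. Since we may assume $k\le n$, this also excludes an exact $c^k(n+m)^{O(1)}$ algorithm.

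(iii) In Section~\ref{sec:saving} we prove the main result: $\varepsilon$-{\sc Approximate} $(n-k)$-{\sc Test Cover} can be solved in time $(1/\varepsilon)^{O(k)}(n+m)^{O(1)}$. So the runtime sought in \cite{CGJSY12} is attainable if an arbitrarily small fraction of the saving is given up. A polynomial-time scheme would imply P\,=\,NP, since {\sc Test Cover} is APX-hard for tests of size two \cite{BHH03}, and there $\opt=\Omega(n)$.

(iv) The same algorithm is exact, with runtime $D^{O(k)}(n+m)^{O(1)}$, if any $j$ tests have at most $Dj+1$ classes, where $D\ge2$. This covers tests of size at most $D$, and tests that are unions of at most $D/2$ intervals in an unknown order of the items.

The obstacle in (iii) is that a partial solution is a partition, and $O(k)$ items have $k^{\Theta(k)}$ partitions. We first buy a few tests, at most $\varepsilon k$, that create many classes each. After this, the two partitions defined by any two parts of a solution intersect sparsely. We show that $(1/\varepsilon)^{O(k)}$ graphs suffice to certify that two such partitions jointly separate their items, so it is enough to keep one partial solution for each graph.

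We use the greedy procedure of \cite{CGJSY12} and the laminar structure found there. Keeping one partial solution for each certificate is the method of separating collections \cite{FLPS16}, and our certificates use the idea of color-coding \cite{AYZ95}. Paying for a few very effective sets is familiar from lossy kernelization \cite{LPRS17}. The reduction in (ii) borrows from Lund and Yannakakis \cite{LY94} the idea of giving complementary tasks to the two ends of a constraint. Its new feature is that one item takes part in $\Theta(\log n)$ constraints.\\

\noindent{\bf Basics on Parameterized Complexity.}
A problem with parameter $k$ is {\em fixed-parameter tractable} (FPT) if instances $I$ can be solved in time $f(k)|I|^{O(1)}$ for some computable function $f$. A {\em binary constraint satisfaction problem} (CSP) has variables with finite domains and constraints on pairs of variables. The {\em Parameterized Inapproximability Hypothesis} (PIH) of Lokshtanov, Ramanujan, Saurabh and Zehavi \cite{LRSZ20} is the parameterized analogue of the PCP theorem. We use it in the following form. There is $\eta>0$ such that no FPT algorithm, with the number of variables as parameter, distinguishes satisfiable binary CSP instances from those in which every assignment violates at least an $\eta$ fraction of the constraints. Throughout, $\log$ means $\log_2$.

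\section{Approximability of {\sc Test Cover}}\label{sec:size}

In this section we bound from both sides the ratio attainable in single-exponential time. The upper bound starts with an entropy-based greedy phase as in \cite{BDK05} and ends with the dynamic program of \cite{CFMT24}. Cygan, Kowalik and Wykurz \cite{CKW09} used such a combination for {\sc Set Cover}.

\begin{theorem}\label{thm:loglog}
For every integer $1\le r\le n$, a test cover of size at most $(2+\ln(r\log n))\cdot\opt$ can be found in time $2^{n/r}(n+m)^{O(1)}$.
\end{theorem}

\begin{proof}
For $\A\subseteq\T$ let $\Phi(\A)=\sum_C|C|\log|C|$, summed over the classes of $\A$. Let $U$ be a uniformly random item, and regard a test $S$ as the indicator variable of $U\in S$. Then $\Phi(\A)=nH(U\mid\A)$, where $H$ is entropy. If $\Sc$ is an optimal test cover, subadditivity gives
\[
\Phi(\A)=nH(\Sc\mid\A)\le\sum_{S\in\Sc}nH(S\mid\A)=\sum_{S\in\Sc}\bigl(\Phi(\A)-\Phi(\A\cup\{S\})\bigr).
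\]
So the best single test multiplies $\Phi$ by at most $1-1/\opt$. Start from $\A=\emptyset$, where $\Phi=n\log n$, and add a best test until $\Phi(\A)\le n/r$. This takes at most $1+\opt\cdot\ln(r\log n)$ steps.

The partition into classes of $\A$ now has at most $\prod_C|C|^{|C|}\le2^{n/r}$ refinements. Breadth-first search over these refinements, adding one test in each step, finds a smallest extension of $\A$ to a test cover. It adds at most $\opt$ tests.
\qed\end{proof}

For the lower bound we need two standard tools. A {\em label cover} instance consists of a simple bipartite graph, whose sides we call left and right, a set $\Lambda_x$ of at most $N$ labels for each vertex $x$, and maps $f_{e,x}:\Lambda_x\to[N]$ for each edge $e$ and each end $x$ of $e$. Labels $a\in\Lambda_x$ and $a'\in\Lambda_y$ {\em agree on} $e=xy$ if $f_{e,x}(a)=f_{e,y}(a')$. The {\em value} is the largest fraction of edges on which a labelling of the vertices can agree.

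\begin{lemma}\label{lem:lc}
Assume PIH. For every $\delta>0$ there is $d$ such that, on $d$-regular graphs with $K$ edges, no algorithm of runtime $f(K)N^{O(1)}$ distinguishes label cover instances of value $1$ from those of value at most $\delta$.
\end{lemma}

\begin{proof}
Replace each variable of the CSP by an expander of equality constraints \cite{PY91,Din07}. This makes the constraint multigraph loopless and $d_0$-regular for an absolute constant $d_0$, and keeps a constant gap. Take the constraints as left vertices, labelled by their satisfying pairs, and the variables as right vertices. The maps record the value of the variable. This is a projection game with degrees $2$ and $d_0$, whose value is either $1$ or at most $1-\eta'$ for a constant $\eta'>0$.

Take two copies of each left vertex and $d_0$ copies of each right vertex, and join all copies of adjacent vertices. The graph becomes $2d_0$-regular, and by averaging the value does not change. By Rao's theorem \cite{Rao11}, the $r$-fold parallel repetition of a projection game of value at most $1-\eta'$ has value at most $(1-\eta'/2)^{\Omega(\eta' r)}$, whatever the number of labels. So a constant $r$ suffices, with $d=(2d_0)^r$.
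\qed\end{proof}

\begin{lemma}\label{lem:hash}
Let $\kappa$ be fixed and $P\ge2^{\kappa+4}\kappa\ln(2M+1)$. In time polynomial in $M$ and $P$ we can construct functions $h_1,\ldots,h_P:[M]\to\{0,1\}$ such that every assignment of bits to at most $\kappa$ points of $[M]$ is matched by at least $2^{-\kappa-1}P$ of the functions.
\end{lemma}

\begin{proof}
There are at most $(2M+1)^\kappa$ assignments. For random functions, Chernoff's bound shows that each one fails with probability at most $\exp(-2^{-\kappa-3}P)\le(2M+1)^{-2\kappa}$. Fix the entries one at a time, keeping the conditional expectation of the number of failures below $1$.
\qed\end{proof}

\begin{theorem}\label{thm:hard}
Assume PIH. There is no constant $\rho$ for which a test cover of size at most $\rho\cdot\opt$ can be found in time $2^{O(n)}m^{O(1)}$.
\end{theorem}

\begin{proof}
Suppose that there is such an algorithm, with $\rho$ an integer. Put $\lambda=16\rho$ and $\delta=1/(16\lambda^2)$, take $d$ from Lemma~\ref{lem:lc}, and put
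\[
\kappa=2^{d+1}d\lambda,\qquad b=2^{\kappa+2}(2+2^{d+2}\rho),\qquad J=2^{d(b+1)}.
\]
These constants depend on $\rho$ only. We will solve the problem of Lemma~\ref{lem:lc} through an instance of {\sc Test Cover} with $O(\log N)$ items.

Let $M=2d^2N$, and let $\ell$ be the least integer with $2^{\ell-4bd^2}\ge2^{\kappa+4}\kappa\ln(2M+1)$. Then $2^\ell=O(\log N)$, with a constant independent of $K$. If $\ell<2bK$, then $N$ is bounded by a function of $K$ and we use brute force. Otherwise replace the instance by $\lfloor\ell/(2bK)\rfloor$ disjoint copies of itself, which preserves the value. Let $(V,E)$ be the resulting graph, let $R=|E|=d|V|/2$, and let $E_x$ be the set of edges at $x$. Put $\ell_0=\ell-2bR$. Then $0\le\ell_0<2bK\le2bR\le|V|J$.

\smallskip
\noindent{\em Items.} The items are the $n=2^\ell$ binary strings of length $\ell$. An item $u$ consists of $\ell_0$ {\em spare} bits and a {\em block} $u_e$ for each $e\in E$. The block has two {\em halves} $u_{e,0},u_{e,1}\in\{0,1\}^b$.

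Greedily choose a coloring $\chi:E\to[2d^2]$ such that, for each edge $xy$, the edges of $E_x\cup E_y$ have distinct colors. Choose a reference edge in each color that is used. The {\em position} $p(u)$ consists of the spare bits and, for each other edge, the bitwise sum modulo $2$ of its block and the reference block of its color. An item is determined by its position and its reference blocks, and these can be prescribed freely. Hence, for a uniformly random item $U$ and each edge $xy$,
\begin{equation}\label{eq:indep}
p(U)\mbox{ is uniform and independent of }(U_e)_{e\in E_x\cup E_y}.
\end{equation}
There are at least $2^{\ell-4bd^2}$ positions. Apply Lemma~\ref{lem:hash} to get a function $h_p:[2d^2]\times[N]\to\{0,1\}$ for each position $p$.

\smallskip
\noindent{\em Tests.} For each spare bit there is a test containing the items in which this bit is $1$. For all $x\in V$, $a\in\Lambda_x$, $\sigma\in\{0,1\}^{E_x}$ and $w\in(\{0,1\}^b)^{E_x}$ there is a test $T(x,a,\sigma,w)$ {\em at $x$ with label $a$}. For $e\in E_x$, this test {\em reads} half $\sigma_e$ of block $e$ if $x$ is a left vertex, and half $1-\sigma_e$ if $x$ is a right vertex. It contains $u$ if and only if, for every $e\in E_x$,
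\begin{enumerate}
\item[(T1)] the half of $u_e$ that it reads equals $w_e$, and
\item[(T2)] $h_{p(u)}(\chi(e),f_{e,x}(a))=\sigma_e$.
\end{enumerate}
There are $J$ choices of $(\sigma,w)$. Put $t=|V|J+\ell_0\le2|V|J$.

\smallskip
\noindent{\bf Claim A:} If the value is $1$, there is a test cover of size at most $t$.

\noindent{\em Proof of Claim A:} Fix a labelling $(a_x)$ that agrees on all edges. Take the tests for the spare bits and all tests $T(x,a_x,\sigma,w)$. For each $x$, an item $u$ lies in $T(x,a_x,\sigma,w)$ for exactly one pair $(\sigma,w)$. By (T2), the pairs belonging to the two ends of an edge $e$ have the same bit $\sigma_e$. So the two tests read different halves of $u_e$, and by (T1) they determine $u_e$. Thus the chosen tests determine $u$.

\smallskip
Now let the value be at most $\delta$, and suppose that $\Sc$ is a test cover of size at most $\rho t$. Fix one description of each of its tests. Let $\K_x(u)$ be the set of tests of $\Sc$ at $x$ for which $u$ satisfies (T1) on all of $E_x$. A test satisfies this with probability $2^{-bd}=2^d/J$, so
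\begin{equation}\label{eq:lists}
\mathbb{E}\sum_{x\in V}|\K_x(U)|\le2^{d+1}\rho|V|.
\end{equation}
Call $x$ {\em light} for $u$ if $|\K_x(u)|\le2^d\lambda$. Call $e=xy$ {\em weak} for $u$ if both ends are light and fewer than $4^{d-1}$ pairs in $\K_x(u)\times\K_y(u)$ have labels that agree on $e$. Call $e$ {\em hidden} for $u$ if no test of $\Sc$ that contains $u$ reads half $0$ of block $e$.

\smallskip
\noindent{\bf Claim B:} The expected number of edges that are weak for $U$ is at least $R/2$.

\noindent{\em Proof of Claim B:} By (\ref{eq:lists}), the expected number of vertices that are not light is at most $2\rho|V|/\lambda=|V|/8$. In expectation they meet at most $d|V|/8=R/4$ edges.

Now fix $u$. Independently for each $x$, give $x$ the label of a random test of $\K_x(u)$, or any label if this set is empty. Consider an edge that has two light ends but is not weak. The labelling agrees on it with probability at least $4^{d-1}/(2^d\lambda)^2=1/(4\lambda^2)$. As the value is at most $\delta$, there are at most $4\lambda^2\delta R=R/4$ such edges.

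\smallskip
\noindent{\bf Claim C:} For every edge $e$, $\Pr[e\mbox{ is hidden for }U]\ge2^{-\kappa-1}\Pr[e\mbox{ is weak for }U]$.

\noindent{\em Proof of Claim C:} Let $e=xy$ with $x$ on the left. Condition on the blocks of $E_x\cup E_y$. They determine $\K_x$ and $\K_y$, and hence whether $e$ is weak. Suppose that it is. Condition (T2) for the tests of $\K_x\cup\K_y$ involves the values of $h_{p(U)}$ at no more than $2d\cdot2^d\lambda=\kappa$ points. By (\ref{eq:indep}) and Lemma~\ref{lem:hash}, it suffices to find one assignment of bits to these points that makes $e$ hidden.

First assign random bits to the points whose color is not $\chi(e)$. Say that a test {\em survives} if it satisfies (T2) on its $d-1$ edges other than $e$. The $2d-2$ edges of $(E_x\cup E_y)\setminus\{e\}$ have distinct colors, so both tests of a given pair in $\K_x\times\K_y$ survive with probability $4^{-(d-1)}$. Since $e$ is weak, the bits can be chosen so that no surviving pair has labels that agree on $e$.

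We can therefore assign $1$ to the point $(\chi(e),f_{e,x}(a))$ for every label $a$ of a surviving test at $x$, and $0$ to $(\chi(e),f_{e,y}(a'))$ for every label $a'$ of a surviving test at $y$. Assign the remaining points arbitrarily. Then a test of $\Sc$ that contains $U$ has $\sigma_e=1$ if it is at $x$, and $\sigma_e=0$ if it is at $y$. In both cases it reads half $1$, so $e$ is hidden.

\smallskip
We now compress the items. Encode $u$ by the following data, in this order:
\begin{enumerate}
\item the spare bits, and one bit for each edge saying whether it is hidden;
\item all halves of $u$, except half $0$ of each hidden edge;
\item one bit for each test of $\bigcup_x\K_x(u)$ that reads no omitted half, saying whether it contains $u$.
\end{enumerate}
The list of tests in part 3 can be computed from parts 1 and 2. The tests of $\Sc$ at vertices that are not on this list do not contain $u$. So the codeword determines which tests of $\Sc$ contain $u$, and hence determines $u$. The decoder always knows where to stop, so the code is prefix-free and its average length is at least $\log n=\ell$. On the other hand, by Claims B and C, (\ref{eq:lists}) and $|V|\le2R$, the average length is at most
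\[
\ell+R-b\cdot2^{-\kappa-2}R+2^{d+2}\rho R=\ell-R.
\]
This contradiction shows that no test cover has size at most $\rho t$.

To decide the label cover instance, reject if the tests do not form a test cover. Otherwise run the assumed algorithm, and accept if it returns at most $\rho t$ tests. Since $n=O(\log N)$ and $m=N^{O(1)}$, this takes time $N^{O(1)}$ with an exponent independent of $K$. This contradicts Lemma~\ref{lem:lc}.
\qed\end{proof}

\section{Approximability of $(n-k)$-{\sc Test Cover}}\label{sec:saving}

In this section we give the approximation scheme. For $X\subseteq[n]$, let $c_X(\Sc)$ be the number of classes of $\Sc$ that meet $X$. A test {\em splits} $X$ if it separates two items of $X$. Two tests {\em cross in} $X$ if they divide $X$ into four nonempty parts. We begin with three known facts. The first is Bondy's argument \cite{Bon72}.

\begin{lemma}\label{lem:bondy}
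Let $\B,\Sc\subseteq\T$ and $X\subseteq[n]$. There is $\Sc'\subseteq\Sc$ of size at most $c_X(\B\cup\Sc)-c_X(\B)$ such that $\B\cup\Sc'$ and $\B\cup\Sc$ partition $X$ in the same way. In particular, $\B$ can be extended in polynomial time to a test cover of size at most $n-(c(\B)-|\B|)$.
\end{lemma}

\begin{proof}
Go through $\Sc$ and keep a test only if it increases the number of classes that meet $X$. For the last statement take $\Sc=\T$ and $X=[n]$.
\qed\end{proof}

\begin{lemma}[{\cite[Theorem 2]{CGJSY12}}]\label{lem:mini}
If $\opt\le n-k$, there is $\Sc\subseteq\T$ with $|\Sc|\le2k$ and $c(\Sc)\ge|\Sc|+k$.
\end{lemma}

The third fact is also essentially in \cite{CGJSY12}. We prove it in the form that we need.

\begin{lemma}\label{lem:greedy}
In polynomial time we can find either a test cover of size at most $n-k$, or a collection $\F\subseteq\T$ such that for every $\B\subseteq\T$:
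\begin{enumerate}
\item[(a)] every test splits at most one class of $\F\cup\B$;
\item[(b)] no two tests cross in a class of $\F\cup\B$;
\item[(c)] $c(\F\cup\B)\le3k+|\B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\F=\emptyset$. While $c(\F)-|\F|<k$ and this quantity can be increased by adding one or two tests, add them. If it reaches $k$, apply Lemma~\ref{lem:bondy}. Otherwise $|\F|\le2k$ and $c(\F)\le3k$. Moreover, (a) and (b) hold for $\B=\emptyset$, since a violation would allow another step.

Now let $\B$ be arbitrary. Statement (b) is inherited by subsets of classes. Suppose that $S$ splits two classes of $\F\cup\B$. Both lie in the only class $C$ of $\F$ that $S$ splits, so some $S'\in\B$ separates one from the other. Then $S$ and $S'$ cross in $C$, which is impossible. This proves (a), and (c) follows by adding the tests of $\B$ one at a time.
\qed\end{proof}

\subsection{Sparse Pairs of Partitions}\label{sec:sparse}

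Let $D\ge4$ be an integer. Two partitions $P$ and $Q$ of a set $A$ are {\em orthogonal} if no two elements share a class in both. A graph on $A$ {\em certifies} $(P,Q)$ if every class of $P$ is a clique and every class of $Q$ is an independent set. A certified pair is orthogonal. Moreover, it stays certified if $P$ is replaced by any other partition into cliques of the same graph.

\begin{definition}
An orthogonal pair $(P,Q)$ is {\em $D$-sparse} if every $X\subseteq A$ satisfies $|X|\le D(p_X+q_X)$, where $p_X$ and $q_X$ are the numbers of classes of $P$ and of $Q$ that meet $X$.
\end{definition}

The next lemma is the key to the algorithm.

\begin{lemma}\label{lem:cert}
For a set $A$ of size $w$, we can construct in time $D^{O(w)}$ a family $\Hc(A)$ of at most $(2^{20}D^2)^w$ graphs on $A$ such that every $D$-sparse pair of partitions of $A$ is certified by a member of $\Hc(A)$.
\end{lemma}

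\begin{proof}
Let $s=16D^2$, and let $\Hc(\emptyset)$ consist of the graph with no vertices. For $w\ge1$, consider every $X\subseteq A$ with $|X|\ge w/8$, every map $\varphi:X\to[s]$ and every $H'\in\Hc(A\setminus X)$. Put into $\Hc(A)$ the following two extensions of $H'$.
\begin{enumerate}
\item There are no edges between $X$ and $A\setminus X$, and $u,v\in X$ are adjacent if and only if $\varphi(u)\ne\varphi(v)$.
\item There are all edges between $X$ and $A\setminus X$, and $u,v\in X$ are adjacent if and only if $\varphi(u)=\varphi(v)$.
\end{enumerate}
By induction, the number of graphs generated is at most
\[
2^{w+1}\max_{x\ge w/8}s^x(2^{16}s)^{w-x}\le2^{w+1}2^{-2w}(2^{16}s)^w\le(2^{20}D^2)^w.
\]

Let $(P,Q)$ be $D$-sparse. Call a class {\em small} if it has at most $4D$ elements and {\em big} otherwise. The two partitions together have at most $w/(2D)$ big classes. By sparsity, at most $w/2$ elements lie in a big class of both partitions. So at least $w/4$ elements lie in small classes of one partition. Suppose first that this partition is $P$.

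Give the classes of $Q$ independent random colors from $[s]$, and let each element inherit the color of its class. By orthogonality, the elements of a class of $P$ lie in different classes of $Q$. So a small class of $P$ repeats a color with probability at most $\binom{4D}{2}/s<1/2$. Let $X$ be the union of the small classes of $P$ with no repeated color. For some coloring we have $|X|\ge w/8$. Let $\varphi$ be this coloring restricted to $X$.

The restrictions of $P$ and $Q$ to $A\setminus X$ form a $D$-sparse pair, so by induction some $H'\in\Hc(A\setminus X)$ certifies them. Consider the first extension of $H'$. A class of $P$ either avoids $X$, or lies in $X$ and has distinct colors. In both cases it is a clique. A class of $Q$ has only one color in $X$, and no edge leaves $X$, so it is independent.

If the partition in question is $Q$, exchange the roles of $P$ and $Q$ in the choice of $X$ and $\varphi$, and use the second extension.
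\qed\end{proof}

\subsection{Separating Few Items}\label{sec:few}

Fix $\F$ as in Lemma~\ref{lem:greedy}, and a collection $\B\subseteq\T$ with $|\B|\le k$. We think of $\B$ as already paid for. For $W\subseteq[n]$, let $\tau(W)$ be the least size of a collection $\Sc\subseteq\T$ such that $\B\cup\Sc$ separates $W$.

\begin{definition}
A set $W\subseteq[n]$ is {\em dense} if $|W|-c_W(\B)>D\tau(W)$.
\end{definition}

\begin{lemma}\label{lem:sparse}
Suppose that no set of fewer than $w$ items is dense. Let $|W|=w$, and let $\B\cup\A\cup\A'$ separate $W$. Then the partitions $P$ and $Q$ of $W$ defined by $\B\cup\A$ and $\B\cup\A'$ form a $D$-sparse pair.
\end{lemma}

\begin{proof}
They are clearly orthogonal. Let $X\subseteq W$ be nonempty, and let $z=c_X(\B)\ge1$. Applying Lemma~\ref{lem:bondy} to $\A$ and to $\A'$ gives $\tau(X)\le(p_X-z)+(q_X-z)$. For $u\in X$, the set $X\setminus\{u\}$ is not dense, so $|X|-1-z\le D\tau(X\setminus\{u\})\le D\tau(X)$. Hence
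\[
|X|\le1+z+D(p_X+q_X-2z)\le D(p_X+q_X).
\]
\qed\end{proof}

Let $C_1,\ldots,C_l$ be the classes of $\F\cup\B$, so that $l\le4k$. The {\em profile} of $W$ is the sequence $(|W\cap C_i|)_{i\le l}$. It determines $|W|$ and $c_W(\B)$, because each $C_i$ lies in one class of $\B$. We cannot afford to try all sets $W$, but we can try all profiles.

\begin{lemma}\label{lem:dp}
Let $w\le3k$, and suppose that no set of fewer than $w$ items is dense. Given the profile of some set of $w$ items, we can find in time $D^{O(k)}(n+m)^{O(1)}$ a set $W$ with this profile that minimizes $\tau(W)$, together with $\tau(W)$ tests that separate $W$ jointly with $\B$.
\end{lemma}

\begin{proof}
We choose the items and the tests simultaneously, by dynamic programming on a tree.

\smallskip
\noindent{\em The tree.} Fix an item $r_i\in C_i$ for each $i$. Complementing a test does not change the pairs it separates, so we may assume that a test that splits $C_i$ does not contain $r_i$. As in \cite{CGJSY12}, the {\em local} part of a test $S$ is $L(S)=S\cap C_i$ if $S$ splits $C_i$. If $S$ splits no class, put $L(S)=\emptyset$. By Lemma~\ref{lem:greedy}(a) this is well defined, and the {\em global} part $G(S)=S\setminus L(S)$ is a union of classes.

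Two local parts in $C_i$ both avoid $r_i$, so by Lemma~\ref{lem:greedy}(b) they are nested or disjoint. Hence there is a rooted binary tree whose leaves are the items and in which every nonempty local part is the set of leaves below some node. For each test $S$, insert a new node with one child directly above the node for $L(S)$, or above the root if $L(S)=\emptyset$.

Let $Y_\nu$ be the set of leaves in the subtree of a node $\nu$. Call a test {\em below} $\nu$ if its node is in this subtree. If $S$ is below $\nu$, then $L(S)\subseteq Y_\nu$. Otherwise $L(S)$ contains $Y_\nu$ or is disjoint from it.

\smallskip
\noindent{\em Partial solutions.} Let $A$ be a set of $w$ {\em slots}, and fix $\gamma:A\to[l]$ that sends to each $i$ the number of slots prescribed by the profile. A {\em placement} of $A'\subseteq A$ is an injection $\pi:A'\to[n]$ with $\pi(a)\in C_{\gamma(a)}$ for all $a$. A {\em solution} is a pair $(\pi,\Sc)$, where $\pi$ is a placement of $A$ and $\B\cup\Sc$ separates $\pi(A)$. We want a solution with $|\Sc|$ minimum. The {\em trace} of a test $S$ is
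\begin{equation}\label{eq:trace}
\pi^{-1}(S)=\pi^{-1}(L(S))\cup\{a\in A:\ C_{\gamma(a)}\subseteq G(S)\}.
\end{equation}

A {\em partial solution at} $\nu$ is a triple $(A',\pi',\A)$, where $\pi'$ is a placement of $A'\subseteq A$ into $Y_\nu$ and $\A$ is a collection of tests below $\nu$. A solution restricts to a partial solution at $\nu$, with $A'=\pi^{-1}(Y_\nu)$. Formula (\ref{eq:trace}) and the properties of the tree give two facts.
\begin{enumerate}
\item[(F1)] The traces of the tests of $\B$, and of the tests below $\nu$, depend only on $\pi'$.
\item[(F2)] The traces of the tests of $\B$, and of the tests not below $\nu$, do not change if $\pi'$ is replaced by another placement of $A'$ into $Y_\nu$.
\end{enumerate}
Here we use that the tests of $\B$ have empty local parts. For a partial solution, evaluate the right side of (\ref{eq:trace}) with $\pi'$ for each test of $\B\cup\A$. The resulting sets define a partition of the whole of $A$, which we call the partition of the partial solution.

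\smallskip
\noindent{\em Tables.} Going up from the leaves, we compute a table of partial solutions at each node $\nu$. First form the {\em candidates}:
\begin{itemize}
\item at a leaf, the placements of at most one slot on this item, with no tests;
\item at the node of a test $S$, the entries of the child's table, with and without $S$;
\item at a node with two children, the unions of one entry from each child's table, provided that their slot sets are disjoint.
\end{itemize}
Then, for every $A'\subseteq A$ and $H\in\Hc(A)$, consider the candidates with slot set $A'$ whose partition consists of cliques of $H$. If there are any, store one with the fewest tests. A table has at most $2^w|\Hc(A)|$ entries and the tree has $O(n+m)$ nodes. So by Lemma~\ref{lem:cert} the runtime is as stated.

\smallskip
\noindent{\bf Claim:} For every node $\nu$, every solution can be changed into a solution with no more tests whose restriction to $\nu$ is in the table of $\nu$. Only the tests below $\nu$ and the places within $Y_\nu$ of the slots in $\pi^{-1}(Y_\nu)$ are changed.

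\noindent{\em Proof of Claim:} Apply the claim inductively to the children of $\nu$, one after the other. The change at one child does not affect the restriction to the other. We get a solution $(\pi,\Sc)$ whose restriction $(A',\pi',\A)$ to $\nu$ is a candidate.

Let $P$ and $Q$ be the partitions of $A$ defined by the traces of $\B\cup\A$ and of $\B\cup(\Sc\setminus\A)$. By Lemmas~\ref{lem:sparse} and~\ref{lem:cert}, some $H\in\Hc(A)$ certifies $(P,Q)$. So the table has an entry $(A',\pi^*,\A^*)$ with $|\A^*|\le|\A|$ whose partition $P^*$ consists of cliques of $H$.

Substitute $\pi^*$ for $\pi'$ and $\A^*$ for $\A$. The new map is a placement, since the slots outside $A'$ lie outside $Y_\nu$. By (F1) the tests of $\B\cup\A^*$ now define $P^*$, and by (F2) the tests of $\B\cup(\Sc\setminus\A)$ still define $Q$. As $H$ certifies $(P^*,Q)$, these partitions are orthogonal, so we again have a solution. This proves the claim.

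\smallskip
By the claim, the table of the root contains an optimal solution. We output an entry with the fewest tests among those that have slot set $A$ and whose partition consists of singletons.
\qed\end{proof}

\subsection{Main Result}\label{sec:main}

It remains to get rid of dense sets. We search for them in order of size, so that the hypothesis of Lemma~\ref{lem:dp} holds whenever the lemma is used.

\begin{center}
\fbox{~\begin{minipage}{0.92\textwidth}
{\bf Sparsify-and-solve($\T,k,D$):}
\begin{enumerate}
\item Apply Lemma~\ref{lem:greedy}. If it gives a test cover, return it. Otherwise keep $\F$ and set $\B=\emptyset$.
\item For $w=1,\ldots,3k$ in turn, apply Lemma~\ref{lem:dp} to every profile of a set of $w$ items, obtaining a pair $(W,\Sc)$. As soon as some $W$ is dense, add its $\Sc$ to $\B$, discard all pairs and restart Step 2.
\item If one of the pairs has $|W|-|\Sc|\ge k$, extend $\B\cup\Sc$ to a test cover by Lemma~\ref{lem:bondy} and return it. Otherwise report that $\opt>n-k$.
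\end{enumerate}
\end{minipage}~}
\end{center}

\begin{lemma}\label{lem:alg}
For $D\ge4$, Sparsify-and-solve runs in time $D^{O(k)}(n+m)^{O(1)}$. It either correctly reports that $\opt>n-k$, or returns a test cover of size at most $n-k+|\B|$, where $|\B|<3k/(D-1)$.
\end{lemma}

\begin{proof}
If the algorithm stops in Step 1, the statement holds with $\B=\emptyset$. Otherwise we show that $c(\B)>D|\B|$ throughout. This holds for $\B=\emptyset$. When $\Sc$ is added because $W$ is dense, the number of classes grows by at least $|W|-c_W(\B)>D|\Sc|$, so it continues to hold. By Lemma~\ref{lem:greedy}(c), $c(\B)\le3k+|\B|$. Hence $|\B|<3k/(D-1)\le k$.

Among the sets with a given profile, some set is dense if and only if one that minimizes $\tau$ is dense. So, by induction on $w$, Step 2 reaches size $w$ only if no smaller set is dense, and every use of Lemma~\ref{lem:dp} is valid. Each restart enlarges $\B$, so there are fewer than $k$ restarts. For each $w$ there are at most $2^{w+l}\le2^{7k}$ profiles. This gives the runtime.

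Suppose that $\opt\le n-k$. Take $\Sc_0$ from Lemma~\ref{lem:mini}, and let $W_0$ consist of $|\Sc_0|+k\le3k$ items from different classes of $\Sc_0$. Then $\tau(W_0)\le|W_0|-k$. The pair computed for the profile of $W_0$ in the last run of Step 2 therefore has $|W|-|\Sc|\ge k$. So a negative report is always correct.

Finally, any pair with $|W|-|\Sc|\ge k$ satisfies
\[
c(\B\cup\Sc)-|\B\cup\Sc|\ge|W|-|\Sc|-|\B|\ge k-|\B|.
\]
By Lemma~\ref{lem:bondy}, the returned test cover has size at most $n-k+|\B|$.
\qed\end{proof}

\begin{theorem}\label{thm:main}
For every $0<\varepsilon\le1/2$, $\varepsilon$-{\sc Approximate} $(n-k)$-{\sc Test Cover} can be solved in time $(1/\varepsilon)^{O(k)}(n+m)^{O(1)}$. The hidden constants are absolute.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:alg} with $D=\lceil3/\varepsilon\rceil+1$. Then $|\B|<\varepsilon k$.
\qed\end{proof}

For $k\ge2$, the choice $\varepsilon=1/k$ forces $\B=\emptyset$ and recovers the exact runtime $k^{O(k)}(n+m)^{O(1)}$. Running the algorithm for all $k\le n$ and keeping the best output gives the following.

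\begin{corollary}
For every $0<\varepsilon\le1/2$, a test cover of size at most $\opt+\varepsilon(n-\opt)$ can be found in time $(1/\varepsilon)^{O(n)}m^{O(1)}$.
\end{corollary}

\begin{theorem}\label{thm:exact}
Let $D\ge2$ be an integer. On instances in which $c(\Sc)\le D|\Sc|+1$ for all $\Sc\subseteq\T$, $(n-k)$-{\sc Test Cover} can be solved exactly in time $D^{O(k)}(n+m)^{O(1)}$.
\end{theorem}

\begin{proof}
We may replace $D$ by $\max\{D,4\}$. For $\B=\emptyset$, every nonempty set $W$ satisfies $|W|-1\le D\tau(W)$, so no set is dense. Thus $\B$ remains empty, and Lemma~\ref{lem:alg} gives the exact answer.
\qed\end{proof}

\section{Conclusion}\label{sec:con}

The runtime $c^k(n+m)^{O(1)}$ proposed in \cite{CGJSY12} is attainable for $(n-k)$-{\sc Test Cover} with any fixed relative loss in the saving, and with no loss on instances where the number of classes grows linearly. Under PIH it is not attainable exactly in general, and in time $2^{O(n)}m^{O(1)}$ the number of tests cannot even be approximated within a constant.

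Theorems~\ref{thm:loglog} and~\ref{thm:hard} do not match, and we do not know whether $\Theta(\log\log n)$ is the best ratio in single-exponential time. We also do not know whether the hypothesis of Theorem~\ref{thm:hard} can be weakened to FPT $\ne$ W[1]. Finally, the constants in Theorem~\ref{thm:main} are large. They come mostly from Lemma~\ref{lem:cert}, so a smaller family of certificates would be the first step towards a practical algorithm.

\end{document}
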